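# Hall–Littlewood observables from one Jacobi–Trudi determinant, and a short proof of the RSK flip property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Matveev computed the joint moments of the observables $t^{-(\lambda'_1+\dots+\lambda'_r)}$ of a general Hall–Littlewood process. Their proof passes through the two-parameter Macdonald theory. We give a short direct proof from textbook facts about Schur and Hall–Littlewood functions. The key observation is that the relevant operator rescales the first $r$ columns of the dual Jacobi–Trudi determinant. Independently, we reprove the properties of their randomized RSK algorithm. We show that it is a left-to-right scan, and we give a product formula from which its flip property can be read off.

## 1. Introduction

### 1.1 The theorem

We use the notation of [M]. Let $P_\lambda,Q_\lambda$ be the Hall–Littlewood functions with parameter $t$, and put

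$$
\Pi(X,Y)=\prod_{x\in X,\,y\in Y}\frac{1-txy}{1-xy},\qquad
\Psi_{\lambda,\mu}(X,Y)=\sum_\nu P_{\lambda/\nu}(X)\,Q_{\mu/\nu}(Y).
$$

Given countable sets of variables $X_1,\dots,X_N,Y_1,\dots,Y_N$, the *formal Hall–Littlewood process* is

$$
\mathbb{HL}(\lambda^1,\dots,\lambda^N)=
\frac{P_{\lambda^1}(X_1)\,\Psi_{\lambda^2,\lambda^1}(X_2,Y_1)\cdots\Psi_{\lambda^N,\lambda^{N-1}}(X_N,Y_{N-1})\,Q_{\lambda^N}(Y_N)}{\prod_{a\le b}\Pi(X_a,Y_b)} .
$$

Write $c_r(\lambda)=\lambda'_1+\dots+\lambda'_r$. For $V=\{v_1,\dots,v_r\}$, let

$$
\int_V F=\frac1{r!}\,\Big(\text{constant term in $V$ of }\ F\prod_{i\ne j}(1-v_i/v_j)\Big).
$$

**Theorem 1** (Bufetov–Matveev [BM, Theorem 2.12]). *Let $V_1,\dots,V_N$ be sets of $r_1,\dots,r_N\ge0$ variables. Then*

$$
\begin{aligned}
&\sum_{\lambda^1,\dots,\lambda^N}\mathbb{HL}(\lambda^1,\dots,\lambda^N)\prod_{a=1}^N t^{-c_{r_a}(\lambda^a)}\\
&\quad=\int_{V_1}\!\!\cdots\!\int_{V_N}\
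\prod_{a\le b}\Bigg(\prod_{\substack{x\in X_a\\ w\in V_b}}\frac{1+wx}{1+twx}
\prod_{\substack{v\in V_a\\ y\in Y_b}}\frac{1+y/(tv)}{1+y/v}\Bigg)
\prod_{a<b}\prod_{\substack{v\in V_a\\ w\in V_b}}\frac{1-w/v}{1-w/(tv)} ,
\end{aligned}
$$

*where the factors are expanded in nonnegative powers of $wx$, $y/v$ and $w/v$.*

The coefficients are Laurent polynomials in $t$, so any numerical value $t\neq0$ is allowed.

In [BM] the parameter is called $q$ and the partitions are indexed by their transposes. Their case $M<N$ is $r_{M+1}=\dots=r_N=0$. The range printed there for the factors containing $x$ and $y$ should read $1\le a\le b\le N$, as above and in [BCGS, Theorem 1.1].

### 1.2 Previous proofs

The proof in [BM] starts from the multilevel formula of Borodin, Corwin, Gorin and Shakirov for Macdonald processes [BCGS]. It applies the Macdonald duality $\omega_{q,t}$ in all $2N$ sets of variables and takes a rescaled limit. Most of the work lies in the quoted formula. That formula rests on the eigenvalues of the Macdonald difference operators of all orders, their contour integral form [BC], and a passage to infinitely many variables.

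Koshida [K] derived the Macdonald formulas by composing operators on a Fock space. His input is the free field realization of the higher Macdonald operators from [FHHSY]. For the first column alone, the first Macdonald operator at $q=0$ suffices; see Dimitrov [D]. Every proof I know for general $r$ passes through two parameters.

The other principal result of [BM] is a randomized RSK algorithm, whose key property is the *flip property*. The proof in [BM] counts connected components in a two-dimensional array of boxes. It then treats two lists of four cases and leaves part of the case analysis as an exercise. Bufetov and Petrov [BP] later built a simpler sampler from the Yang–Baxter equation; see also the survey [P]. As they note, their field differs from the Hall–Littlewood RSK field, so this does not prove the flip property of the algorithm in [BM].

### 1.3 What is new

The theorems are due to Bufetov and Matveev. The contribution here is the two proofs.

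* **Section 2 is a complete proof of Theorem 1.** Its main step is the determinant formula (4). It uses no Macdonald functions, difference operators, residues, $(q,t)$-duality or limits.
* **Section 3 treats the RSK algorithm of [BM] itself.** Its main steps are the scan of Lemma 5 and the product formula (7).

The two sections are independent, and neither uses a result of [BM] or [BCGS]. I have not seen (4), Lemma 5 or (7) in the literature. I do not revisit the mixed measures of [BM] or the degenerations in its Section 4.

Several ideas are borrowed.

* Diagonalizing an operator by symmetry and triangularity is Macdonald's method [M, Ch. VI]. Cai and Jing [CJ] apply it to a single vertex operator.
* Lapointe, Lascoux and Morse [LLM] describe Macdonald operators by actions on columns of determinants.
* Summing Schur functions with a bounded number of rows by Cauchy–Binet is Gessel's device [G].
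* The composition of operators in §2.3 follows [BCGS, K].
* At $t=0$, the scan is a form of the classical local rule for column insertion (see [SV, §2.3]). Site-by-site random moves are also the method of [BP].

## 2. Proof of Theorem 1

### 2.1 Textbook facts

We use plethystic notation: $p_k[A\pm B]=p_k[A]\pm p_k[B]$ and $p_k[A/t]=t^{-k}p_k[A]$. We write $\bar V=\{v_1^{-1},\dots,v_r^{-1}\}$. The kernel

$$
\Pi(A,B)=\exp\sum_{k\ge1}\frac{1-t^k}{k}\,p_k[A]\,p_k[B]
$$

is symmetric, and $\Pi(A\pm A',B)=\Pi(A,B)\,\Pi(A',B)^{\pm1}$. We need the following facts from [M, Ch. I, §§2–5 and Ch. III, §§2, 4, 5].

**(S)** Schur functions satisfy

$$
\exp\sum_k \frac{p_k[A]p_k[B]}k=\sum_\kappa s_\kappa[A]s_\kappa[B],\qquad
s_\lambda[A+B]=\sum_\kappa s_{\lambda/\kappa}[A]s_\kappa[B],
$$

$$
s_\kappa[-A]=(-1)^{|\kappa|}s_{\kappa'}[A],\qquad
s_{\lambda/\kappa}=\det\big(e_{\lambda'_i-\kappa'_j-i+j}\big)_{i,j=1}^n\quad(n\ge\lambda_1,\kappa_1).
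$$

**(T)** Both $P_\lambda$ and $e_{\lambda'}$ equal $m_\lambda$ plus a combination of the $m_\mu$ with $\mu<\lambda$ in dominance order.

**(C)** We have $Q_\lambda=b_\lambda P_\lambda$ with $b_\lambda\neq0$, and

$$
\Pi(X,Z)\,Q_\nu(Z)=\sum_\lambda P_{\lambda/\nu}(X)Q_\lambda(Z),\qquad
Q_\lambda[Z+Y]=\sum_\kappa Q_{\lambda/\kappa}(Y)Q_\kappa(Z).\tag{1}
$$

The case $\nu=\varnothing$ is the Cauchy identity.

The weight in $\int_V$ is the product of the Vandermonde determinants of $V$ and $\bar V$. Schur polynomials are quotients of alternants, so the nonzero Schur polynomials in $V$ are orthonormal. By (S),

$$
\int_V s_\kappa[-V]\,s_\eta[-\bar V]=\mathbf 1_{\kappa=\eta}\,\mathbf 1_{\kappa_1\le r}.\tag{2}
$$

### 2.2 One operator

With $|V|=r$, define an operator on symmetric functions of $Z$ by

$$
(D_rf)[Z]=\int_V\Pi(Z,-\bar V/t)\;f[Z-V].\tag{3}
$$

**Lemma 2.** *For $n\ge\max(\lambda_1,r)$,*

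$$
D_rs_\lambda=\det\big(e_{\lambda'_i-i+j}[Z_j]\big)_{i,j=1}^n,
\qquad Z_j=\begin{cases}Z/t,& j\le r,\\ Z,& j>r.\end{cases}\tag{4}
$$

*Proof.* By (S), $\Pi(Z,-\bar V/t)=\sum_\eta s_\eta[Z/t-Z]\,s_\eta[-\bar V]$. Expanding $s_\lambda[Z-V]$ by (S) and using (2) gives

$$
D_rs_\lambda=\sum_{\kappa:\ \kappa_1\le r}s_{\lambda/\kappa}[Z]\;s_\kappa[Z/t-Z].\tag{5}
$$

On the other hand, the matrix in (4) is a product of two matrices:

$$
e_{\lambda'_i-i+j}[Z_j]=\sum_{k\le n}e_{\lambda'_i-i+k}[Z]\;e_{j-k}[Z_j-Z].
$$

Apply the Cauchy–Binet formula. The $n$-element sets of integers $k\le n$ are the sets $\{i-\kappa'_i:1\le i\le n\}$, for partitions $\kappa$ with $\kappa_1\le n$. The corresponding minor of the first matrix is $s_{\lambda/\kappa}[Z]$.

In the second matrix, each column $j>r$ is the unit vector $(\delta_{kj})_k$. So its minor vanishes unless the set contains $r+1,\dots,n$, that is, unless $\kappa_1\le r$. In that case the minor is

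$$
\det\big(e_{\kappa'_i-i+j}[Z/t-Z]\big)_{i,j=1}^r=s_\kappa[Z/t-Z].
$$

Hence the determinant in (4) equals (5). ∎

In particular, $D_r$ preserves degree.

**Lemma 3.** $D_rP_\lambda=t^{-c_r(\lambda)}P_\lambda$.

*Proof.* Expand (4) using $e_k[Z/t]=t^{-k}e_k[Z]$. The identity permutation contributes $t^{-c_r(\lambda)}e_{\lambda'}$. For any other permutation $\sigma$, the partial sums of $(\lambda'_i-i+\sigma(i))_i$ are at least those of $\lambda'$, and one of them is larger. Sorting the sequence preserves this. So the term of $\sigma$ is zero or a multiple of some $e_{\mu'}$ with $\mu<\lambda$.

Taking $r=0$ shows that $s_\lambda$ is itself $e_{\lambda'}$ plus such terms. Therefore (T) gives

$$
D_rP_\lambda=\sum_{\mu\le\lambda}d_{\lambda\mu}P_\mu,\qquad d_{\lambda\lambda}=t^{-c_r(\lambda)}.
$$

Now apply $D_r$ to the Cauchy identity:

$$
\sum_{\mu\le\lambda}b_\lambda d_{\lambda\mu}\,P_\lambda(Y)P_\mu(Z)
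=\Pi(Z,Y)\int_V\Pi(Z,-\bar V/t)\,\Pi(Y,-V).
$$

The substitution $v_i\mapsto1/(tv_i)$ preserves $\int_V$ and exchanges $V$ with $\bar V/t$. So the right side is symmetric in $Y$ and $Z$. The matrix $(b_\lambda d_{\lambda\mu})$ is thus symmetric and triangular, hence diagonal. ∎

For example, $P_{(2)}=s_{(2)}-te_2$. Formula (4) gives $D_1s_{(2)}=t^{-1}e_1^2-e_2$ and $D_1e_2=t^{-2}e_2$, so $D_1P_{(2)}=t^{-1}P_{(2)}$.

### 2.3 Composing $N$ operators

Let $T_a$ be the operator that multiplies by $\Pi(X_a,Z)$, then applies $D_{r_a}$, and then replaces $Z$ by $Z+Y_a$. We compute

$$
S=(T_N\cdots T_1\,1)\big|_{Z=0}
$$

in two ways.

First, by (1) and Lemma 3,

$$
T_aQ_\nu=\sum_{\lambda,\kappa}P_{\lambda/\nu}(X_a)\;t^{-c_{r_a}(\lambda)}\;Q_{\lambda/\kappa}(Y_a)\;Q_\kappa .
$$

So $S$ is the left side of Theorem 1 multiplied by $\prod_{a\le b}\Pi(X_a,Y_b)$.

Second, by (3),

$$
(T_af)[Z]=\int_{V_a}\Pi(-\bar V_a/t,\,Z+Y_a)\;\Pi(X_a,\,Z+Y_a-V_a)\;f[Z+Y_a-V_a].
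$$

In $S$, this formula is evaluated at $Z=\sum_{b>a}(Y_b-V_b)$. Hence

$$
S=\int_{V_1}\!\!\cdots\!\int_{V_N}\ \prod_{a\le b}\Pi(X_a,Y_b)\,\Pi(X_a,-V_b)\,\Pi(-\bar V_a/t,Y_b)\ \prod_{a<b}\Pi(\bar V_a/t,V_b).
$$

No convergence question arises. Modulo terms of degree greater than $d$ in the $X$'s, each $D_{r_a}$ acts on a function of degree at most $d$ in $Z$. The series in (3) can then be cut off at any degree $\ge d$, and all expressions become Laurent polynomials in the $V$'s.

Divide by $\prod_{a\le b}\Pi(X_a,Y_b)$ and write the remaining kernels as products. Changing the sign of every integration variable does not affect constant terms, and it gives the right side of Theorem 1. ∎

## 3. The Hall–Littlewood RSK algorithm

In this section $0\le t<1$ and $(t)_m=(1-t)\cdots(1-t^m)$.

### 3.1 Definitions and statement

A *signature* $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$ is a configuration of $N$ particles on $\mathbb Z$. Let $m_k(\lambda)$ be the number of particles at $k$, let $\lambda'_k=\sum_{j\ge k}m_j(\lambda)$, and let $-\lambda$ be the reflected configuration. Write $\lambda\prec\nu$ if $\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots$. In that case set

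$$
\psi_{\nu/\lambda}=\prod_{k:\ m_k(\lambda)=m_k(\nu)+1}(1-t^{m_k(\lambda)}),\qquad
\phi_{\nu/\lambda}=\prod_{k:\ m_k(\nu)=m_k(\lambda)+1}(1-t^{m_k(\nu)}).
$$

Until §3.4 all signatures have the same length. Then $\lambda\prec\nu$ means that $h_k=\nu'_{k+1}-\lambda'_{k+1}\in\{0,1\}$ for all $k$. We call $h$ the *indicator* of $\nu/\lambda$.

The *move $k$* takes a particle from $k$ to $k+1$. One obtains $\nu$ from $\lambda$ by making the moves $k$ with $h_k=1$ in increasing order, so $m_k(\nu)=m_k(\lambda)+h_{k-1}-h_k$. With $b_\lambda=\prod_k(t)_{m_k(\lambda)}$, the definitions give

$$
b_\nu\,\psi_{\nu/\lambda}=b_\lambda\,\phi_{\nu/\lambda},\qquad \psi_{-\lambda/-\nu}=\phi_{\nu/\lambda}.\tag{6}
$$

**The algorithm** [BM, Definitions 3.2 and 3.4]. Let $\lambda\prec\nu$ and $\lambda\prec\mu$ have indicators $h$ and $v$. Take a rectangular grid of boxes. Label its bottom edges by $\{k:h_k=1\}$ and its left edges by $\{k:v_k=1\}$, increasing away from the south-west corner. Each vertex carries the signature obtained from $\lambda$ by the moves that label an up-right path to it.

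Fill the boxes starting from the south-west. If the bottom and left labels of a box differ, copy them to its top and right edges respectively. If both equal $k$, the box becomes either a *zero-box*, with both outgoing labels $k$, or a *one-box*, with both outgoing labels $k+1$.

Such a box is *forced* to be a one-box if its west or south neighbour is a one-box. Otherwise, look at the edges entering its south-west corner from the west and from the south.

* If none has label $k-1$, it is a one-box with probability $(1-t)/(1-t^m)$. Here $m$ is the multiplicity of $k$ at that corner.
* If exactly one has label $k-1$, it is a one-box with probability $1-t$.
* If both have label $k-1$, it has the same type as its south-west neighbour.

Let $U(\rho\mid\lambda;\mu,\nu)$ be the probability that the north-east vertex carries $\rho$. In [BM] this is written $U(\mu\to\rho\mid\lambda\to\nu)$.

**Theorem 4** ([BM, §§3.3–3.4]).

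1. *$U(\,\cdot\mid\lambda;\mu,\nu)$ is a probability distribution on signatures $\rho\succ\mu,\nu$ with $|\rho|+|\lambda|=|\mu|+|\nu|$.*
2. *It is symmetric in $\mu$ and $\nu$.*
3. *For every $k$, the law of $(\rho'_j)_{j\le k}$ depends only on $(\lambda'_j,\mu'_j,\nu'_j)_{j\le k}$.*
4. *(Flip property.) If $\lambda\prec\mu\prec\rho$ and $\lambda\prec\nu\prec\rho$, then*
$$
\phi_{\nu/\lambda}\,\psi_{\mu/\lambda}\,U(\rho\mid\lambda;\mu,\nu)=\phi_{\rho/\mu}\,\psi_{\rho/\nu}\,U(-\lambda\mid-\rho;-\nu,-\mu).
$$

### 3.2 The algorithm is a scan

Take a quadruple as in part 4, and let $h^+,v^+$ be the indicators of $\rho/\mu$ and $\rho/\nu$. Then

$$
s_k:=\rho'_{k+1}-\lambda'_{k+1}=h_k+v_k^+=v_k+h_k^+ .
$$

This leaves six possibilities at each $k$, which we record as a letter $w_k$:

| $w_k$ | O | H | V | B | ↑ | ↓ |
|---|---|---|---|---|---|---|
| $h_kv_k$ | 00 | 10 | 01 | 11 | 11 | 00 |
| $h^+_kv^+_k$ | 00 | 10 | 01 | 11 | 00 | 11 |
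| $s_k$ | 0 | 1 | 1 | 2 | 1 | 1 |

Given $\lambda$, the word $w$ determines $\rho$. The *height* before position $k$ is the number of ↑ minus the number of ↓ among the earlier letters.

**The scan.** Read the pairs $h_kv_k$ from left to right.

* On 10 write H. On 01 write V.
* On 00 write O at height zero, and ↓ at positive height.
* On 11 write ↑ at positive height. At height zero, write ↑ with probability $p_k$ and B otherwise, where:

| $w_{k-1}$ | O | H or V | B | ↓ |
|---|---|---|---|---|
| $p_k$ | $\dfrac{1-t}{1-t^{m_k(\lambda)}}$ | $1-t$ | $0$ | $1$ |

In the first two columns $h$ or $v$ rises from 0 to 1 at $k$, so $m_k(\lambda)\ge1$.

For example, $\lambda=(3,3,1,0)$, $\mu=(5,3,2,1)$, $\nu=(5,3,2,0)$, $\rho=(7,3,2,2)$ give $w_0\cdots w_6=$ V B O ↑ ↑ ↓ ↓. This word has probability $t(1-t)/(1-t^2)$, in agreement with the example in [BM].

**Lemma 5.** *The algorithm and the scan have the same output distribution. The algorithm never moves a particle from an empty site.*

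*Proof.* Consider any filling that obeys the copying and forcing rules. Until the last step, treat multiplicities as arbitrary integers. Labels increase strictly along every grid line: if a one-box raises a label to that of the next column or row, the neighbouring box is forced and raises that label too.

*The word of a filling.* Let $h_k^+$ and $v_k^+$ count the top and right boundary edges labelled $k$. Index the boxes by (column, row), starting from $(1,1)$. For a given $k$, put $I=\sum_{j<k}h_j$ and $J=\sum_{j<k}v_j$, and let $c$ be the height before position $k$. We show by induction on $k$ that the letters follow the deterministic rules of the scan, and that:

> $(*)$ The one-boxes with outgoing label $k$ are $(I-c+i,\,J+1-i)$ for $1\le i\le c$. They form the antidiagonal of the $c\times c$ square with north-east box $(I,J)$.

This is clear for $k\ll0$. The label $k$ travels along rays. One ray goes north and one goes east from each box in $(*)$. A further ray goes up column $I+1$ if $h_k=1$, and one goes along row $J+1$ if $v_k=1$. A ray keeps its label until it meets a perpendicular ray.

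Suppose $c>0$. Rays from consecutive boxes in $(*)$ meet at once, in $c-1$ forced one-boxes. The remaining north ray meets the ray in row $J+1$ in a forced one-box if $v_k=1$, and leaves the grid otherwise. Likewise, the remaining east ray meets the ray in column $I+1$ if $h_k=1$, and leaves otherwise. So $(h_k^+,v_k^+)=(1-v_k,1-h_k)$, as in the scan. The $c-1+h_k+v_k$ new one-boxes satisfy $(*)$ for $k+1$.

Suppose $c=0$. If $h_kv_k\ne11$, no rays meet and the letter is O, H or V. Otherwise the two rays meet in the box $(I+1,J+1)$, which is not forced. A one-box there gives ↑ and a zero-box gives B. In each case $(*)$ holds for $k+1$.

*The probabilities.* The choices in unforced boxes thus correspond exactly to the choices between ↑ and B at height zero. Consider such a box $(I+1,J+1)$.

No one-box produces the label $k$, so the first $I$ columns and the first $J$ rows never reach that label. By $(*)$, every one-box producing a smaller label lies in the south-west $I\times J$ rectangle. Hence the top and right sides of this rectangle carry the labels $\{j<k:h_j^+=1\}$ and $\{j<k:v_j^+=1\}$, in increasing order.

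It follows that exactly $h^+_{k-1}+v^+_{k-1}$ of the edges entering the corner of our box have label $k-1$. The multiplicity of $k$ at that corner is

$$
m=m_k(\lambda)+h_{k-1}+v^+_{k-1}=m_k(\lambda)+s_{k-1}.
$$

So the three cases of the algorithm are: $w_{k-1}=$ O, with $m=m_k(\lambda)$; $w_{k-1}=$ H or V; and $w_{k-1}=$ B or ↓. The south-west neighbour $(I,J)$ is a zero-box after B. After ↓ it is a one-box, by $(*)$ for $k-1$. In every case a one-box has probability $p_k$.

*Empty sites.* If the two incoming moves of a box are possible, the outgoing moves can fail only in a zero-box with $m=1$. After H, V or B we have $m\ge2$. After ↓, and after O with $m=1$, a zero-box has probability zero. ∎

**Proof of Theorem 4, parts 1–3.** Part 1 follows from Lemma 5, since $h^+$ and $v^+$ take values in $\{0,1\}$ and each edge is one move. The scan treats H and V alike, which gives part 2. The numbers $\rho'_j=\lambda'_j+s_{j-1}$ for $j\le k$ are determined once the scan has read $h_j,v_j,m_j(\lambda)$ for $j<k$. This gives part 3. ∎

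### 3.3 The flip property

The *flip* $(\lambda,\mu,\nu,\rho)\mapsto(-\rho,-\nu,-\mu,-\lambda)$ reverses the word and exchanges $(h,v)$ with $(h^+,v^+)$. On letters, it exchanges ↑ with ↓ and fixes the others. By (6), part 4 divided by $b_\nu$ says that

$$
W=\frac{\psi_{\nu/\lambda}\,\psi_{\mu/\lambda}}{b_\lambda}\,U(\rho\mid\lambda;\mu,\nu)
$$

is invariant under the flip.

Call a word *good* if its height is never negative, O and B occur only at height zero, and B is never adjacent to an arrow. The flip preserves goodness. The scan produces only good words, so we may assume that $w$ is good.

Call a letter *raised* if it is an arrow or occurs at positive height. Let $\beta$ be the number of maximal runs of B's, and let $\gamma$ be the number of maximal runs of raised letters. Put $m_k=m_k(\lambda)$ and $n_k=m_k(\rho)=m_k+s_{k-1}-s_k$. Let $d_k\in\{0,1,2\}$ count how many of $h,v$ rise from 0 at $k-1$ to 1 at $k$.

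**Lemma 6.** *For a good word,*

$$
W=t^{\beta}(1-t)^{\gamma}\ \prod_k\frac1{(t)_{\min(m_k,n_k)}}\ \prod_{k:\ m_k=n_k}(1-t^{m_k})^{d_k}.\tag{7}
$$

*Proof.* Let $\pi_k$ be the probability that the scan writes $w_k$, given the earlier letters. Then $W=\prod_k f_k$, where $f_k=\pi_k(1-t^{m_k})^{d_k}/(t)_{m_k}$. Fix $k$ and drop the subscript.

If $n>m$, then $w_{k-1}=$ B or $w_k=$ O, so $d=0$. Also $w_k$ is O, H or V. So $\pi=1$, no run starts at $k$, and $f=1/(t)_m$.

If $n=m$, then $w_{k-1}w_k$ is OO, BB, or two letters from H, V, ↑, ↓. Here $\pi=1-t$ if a raised run starts at $k$, and $\pi=1$ otherwise.

If $n<m$, the possibilities are:

| $w_{k-1}w_k$ | $n$ | $d$ | $\pi$ | $f\cdot(t)_n$ |
|---|---|---|---|---|
| OH, OV | $m-1$ | 1 | $1$ | $1$ |
| O↑ | $m-1$ | 2 | $(1-t)/(1-t^m)$ | $1-t$ |
| OB | $m-2$ | 2 | $(t-t^m)/(1-t^m)$ | $t$ |
| HB, VB | $m-1$ | 1 | $t$ | $t$ |

Thus each run of B's contributes $t$ at its start, and each raised run contributes $1-t$. The remaining factors are those in (7). ∎

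**Proof of Theorem 4, part 4.** The flip preserves $\beta$ and $\gamma$, and it exchanges $m$ with $n$ while reflecting the sites. It remains to compare the exponents $d_k$ at sites with $m_k=n_k$. For OO and BB the exponent is zero in both directions. On H, V, ↑, ↓ we have $(h^+,v^+)=(1-v,1-h)$. So the rises of $(h,v)$ correspond exactly to the rises of $(h^+,v^+)$ read backwards. Hence (7) is invariant under the flip. ∎

### 3.4 Integer input and the RSK field

For completeness we deduce the version with an integer input, following [BM, §§3.6–3.8].

Let $\lambda,\nu$ have length $N-1$, let $\mu,\rho$ have length $N$, with the same interlacing conditions, and let $r\ge0$. Choose $L$ smaller than all parts of $\mu$ and $\nu$. Put $\tilde\nu=\nu\cup\{L\}$ and $\tilde\lambda=\lambda\cup\{L-r\}$, and define

$$
U^r=U(\rho\mid\tilde\lambda;\mu,\tilde\nu),\qquad \hat U^r=U(-\tilde\lambda\mid-\rho;-\tilde\nu,-\mu).
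$$

The pairs $(\lambda,r)$ correspond bijectively to the signatures $\tilde\lambda\prec\mu,\tilde\nu$. So $\sum_\rho U^r=1$ and $\sum_{\lambda,r}\hat U^r=1$.

The extra particle multiplies each of $\psi_{\mu/\lambda}$ and $\psi_{\rho/\nu}$ by $1-t$, and it multiplies $\phi_{\nu/\lambda}$ by $1-t\mathbf 1_{r\ge1}$. The flip property becomes

$$
(1-t\mathbf 1_{r\ge1})\,\phi_{\nu/\lambda}\,\psi_{\mu/\lambda}\,U^r=\phi_{\rho/\mu}\,\psi_{\rho/\nu}\,\hat U^r.\tag{8}
$$

The scan for $U^r$ begins with $r$ letters ↑, each of probability 1, followed by V's. It therefore reaches position $\mu_N$ at height $r$ after a letter V, whatever $L$ is. For Young diagrams padded with enough zeros, that position is 0 and $m_0(\lambda)$ is never used. So the rule is independent of $N$, and parts 2 and 3 of Theorem 4 hold for it by the same arguments.

Recall that $Q_{\nu/\lambda}(x)=\phi_{\nu/\lambda}x^{|\nu|-|\lambda|}$ and $P_{\mu/\lambda}(y)=\psi_{\mu/\lambda}y^{|\mu|-|\lambda|}$ [M, Ch. III, §5]. For $0\le xy<1$, let

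$$
g_{x,y}(r)=(1-t\mathbf 1_{r\ge1})\,(xy)^r/\Pi(x,y),
$$

which is a probability distribution on $r\ge0$. Both sides of (8) vanish unless $|\rho|+|\lambda|=|\mu|+|\nu|+r$. Multiplying (8) by $x^{|\rho|-|\mu|}y^{|\rho|-|\nu|}/\Pi(x,y)$ and summing gives

$$
\sum_{\lambda,r}Q_{\nu/\lambda}(x)\,P_{\mu/\lambda}(y)\,g_{x,y}(r)\,U^r=\frac{Q_{\rho/\mu}(x)\,P_{\rho/\nu}(y)}{\Pi(x,y)}.\tag{9}
$$

Summing (9) over $\rho$ proves the skew Cauchy identity.

The *Hall–Littlewood RSK field* has positive parameters with $x_iy_j<1$, and boundary values $\Lambda(i,0)=\varnothing$ and $\Lambda(0,j)=(0^j)$. In each cell, draw $r$ independently from $g_{x_i,y_j}$. Then draw $\Lambda(i,j)$ from $U^r$ with

$$
\lambda=\Lambda(i-1,j-1),\qquad \mu=\Lambda(i-1,j),\qquad \nu=\Lambda(i,j-1).
$$

**Corollary 7** ([BM, Proposition 3.10]). *Along any down-right path from the vertical axis to the horizontal axis, the field is a Hall–Littlewood process. That is, its law is proportional to the product of $Q_{\Lambda(i,j)/\Lambda(i-1,j)}(x_i)$ over the horizontal edges and $P_{\Lambda(i,j)/\Lambda(i,j-1)}(y_j)$ over the vertical edges.*

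*Proof.* This holds for a path running along the axes. By (9), it persists when one cell is added to the region under the path. ∎
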